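\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\title[A short proof for increasing digits]{A short proof of the dimension formula for increasing digit subsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\dimh}{\dim_{H}}
\newcommand{\dimp}{\dim_{P}}
\newcommand{\dimb}{\overline{\dim}_{B}}

\begin{document}

\begin{abstract}
Take an infinite iterated function system on $[0,1]$ whose $i$th map contracts roughly by $i^{-d}$. Jordan and Rams showed that the points whose digits satisfy $a_{n+1}>\Phi(a_n)$ form a set of Hausdorff dimension $1/d$ whenever $n\leq\Phi(n)\leq\beta n$. We prove this in about a page, directly from the definition of Hausdorff measure and with no additional hypothesis. The same two elementary lemmas also give their formulae for the packing dimension and for $\Phi(n)=n^\alpha$.
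\end{abstract}

\maketitle

\def\thefootnote{}
\footnote{2020 {\it Mathematics Subject Classification}: Primary 28A80, Secondary 11K50}
\def\thefootnote{\arabic{footnote}}
\setcounter{footnote}{0}

\section{Introduction}

This paper gives a short proof of a theorem of Jordan and Rams \cite{JR} about points with increasing digits. Let $f_i:[0,1]\to[0,1]$, $i\in\N$, be $C^1$ maps, and write $\xi_i$ and $\lambda_i$ for the minimum and the maximum of $|f_i'|$. Given $d>1$, the family is called a \emph{$d$-decaying system} when the following hold.
\begin{enumerate}
\item\label{one} For some $m\in\N$ and $A<1$, every composition $g$ of $m$ of the maps satisfies $0<|g'|\leq A$ on $[0,1]$.
\item\label{two} The intervals $f_i((0,1))$ are pairwise disjoint.
\item\label{three} To each $\varepsilon>0$ there correspond $C_1,C_2>0$ with
\[
C_1i^{-d-\varepsilon}\leq\xi_i\leq\lambda_i\leq C_2i^{-d+\varepsilon}\qquad(i\in\N).
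\]
\end{enumerate}
By (\ref{one}), the formula $\Pi(\underline a)=\lim_{n\to\infty}f_{a_1}\circ\cdots\circ f_{a_n}(1)$ defines a continuous map $\Pi:\N^\N\to[0,1]$. For $\Phi:\N\to\R$ with $\Phi(n)\geq n$, put
\[
\Sigma_\Phi=\{\underline a\in\N^\N:a_{n+1}>\Phi(a_n)\text{ for all }n\},\qquad X_\Phi=\Pi(\Sigma_\Phi).
\]
We write $\dimh$, $\dimp$ and $\dimb$ for the Hausdorff, packing and upper box dimensions (see \cite{Fal}). Our main object is the following result, which is Theorem 1.1 of \cite{JR}.

\begin{thm}\label{main}
In any $d$-decaying system, if $\beta\geq1$ and $n\leq\Phi(n)\leq\beta n$ for all $n\in\N$, then
\[
\dimh X_\Phi=\frac1d.
\]
\end{thm}

The method also yields the other two dimension formulae of \cite{JR}. Neither is needed for Theorem \ref{main}. The first is stated there with the value $\max\{s_0,1/d\}$, and we shall see that this maximum is always $s_0$.

\begin{thm}\label{packing}
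In any $d$-decaying system, let $s_0=\dimb\{f_i(0):i\in\N\}$. If $\Phi(n)\geq n$ for all $n\in\N$, then
\[
\dimp X_\Phi=\dimb X_\Phi=s_0\geq\frac1d.
\]
\end{thm}

The second concerns \emph{Gauss like} systems, in which the intervals $f_1([0,1])$, $f_2([0,1]),\ldots$ lie in this order from right to left and cover $(0,1]$. Only the upper bound requires this arrangement.

\begin{thm}\label{Gauss}
Let $\alpha>1$ and $\beta\geq1$. In any $d$-decaying system, if $n\leq\Phi(n)\leq\beta n^\alpha$ for all $n\in\N$, then
\[
\dimh X_\Phi\geq\frac1{1+\alpha(d-1)}.
\]
Equality holds if the system is Gauss like and $\Phi(n)=n^\alpha$.
\end{thm}

These questions originate in continued fractions, which correspond to the Gauss like $2$-decaying system $f_i(x)=1/(x+i)$. Good \cite{Good} found the dimension $1/2$ for partial quotients tending to infinity, and Ramharter \cite{Ram} found the same value for strictly increasing ones. Theorem \ref{main} with $\beta=1$ contains Ramharter's result.

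In \cite{JR} the upper bound in Theorem \ref{main} is deduced from the dimensions of the subsystems $\{f_i\}_{i\geq k}$. The lower bound uses recursively defined blocks of digits with their extreme intervals removed, a measure whose exponent changes from level to level, and two lemmas comparing the lengths of cylinders. Under extra hypotheses the lower bound can also be read off from general dimension formulae. These are due to Fan, Liao, Wang and Wu \cite[Lemma 3.2]{FLWW} for continued fractions, to Liao and Rams \cite[Lemma 2.3]{LR} for Gauss like systems, and to Rempe-Gillen and Urba\'nski \cite[Proposition 1.3]{RU} under bounded distortion. Another route is to thin out the cylinders until gaps appear, and then to evaluate the limit in the Cantor set estimate \cite[Example 4.6]{Fal}.

Several of our ingredients are familiar. Digits distributed uniformly on blocks are used in \cite{FLWW,LR}. The fact that a short interval meets at most two long cylinders is classical and appears in \cite{JR}. The scarcity of monotone words is exploited, by counting them, in \cite{FMSW}. The lower bound in Section \ref{s4} adapts the estimate of Feng, Wen and Wu \cite{FWW} for homogeneous Moran sets.

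The simplification comes from two observations. First, the sum over all increasing words is a convergent product, which gives the upper bound at once. Second, for $s<1/d$ we can arrange that the number of choices for the $n$th digit pays for the contraction caused by the $(n+1)$st; this is inequality \eqref{shift}. With this shift of index the mass estimate holds at all scales simultaneously. No gaps, distortion estimates, local dimensions or asymptotics of cylinder lengths are needed, and no dimension formula is quoted.

The upper bound in Theorem \ref{main} uses only $\Phi(n)\geq n$. Letting $\alpha$ decrease to $1$ in Theorem \ref{Gauss} therefore gives a little more than Theorem \ref{main}.

\begin{cor}
In any $d$-decaying system, if $\Phi(n)\geq n$ for all $n$ and $\log\Phi(n)/\log n\to1$, then $\dimh X_\Phi=1/d$.
\end{cor}

For a word $w=(w_1,\ldots,w_n)$ we write
\[
f_w=f_{w_1}\circ\cdots\circ f_{w_n},\qquad I_w=f_w([0,1]),\qquad \lambda_w=\lambda_{w_1}\cdots\lambda_{w_n},
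\]
and call $I_w$ a cylinder of level $n$. For the empty word, $f_w$ is the identity and $\lambda_w=1$. The cylinder $I_w$ contains $\Pi(\underline a)$ whenever $\underline a$ begins with $w$. By the mean value theorem $f_w$ is bi-Lipschitz, and
\[
\xi_{w_1}\cdots\xi_{w_n}\leq|I_w|\leq\lambda_w,
\]
where $|\cdot|$ denotes diameter. Section \ref{s2} contains the two lemmas. Section \ref{s3} proves Theorems \ref{main} and \ref{packing}, and Section \ref{s4} proves Theorem \ref{Gauss}.

\section{Key Lemmas}\label{s2}

Let $W$ be the set of strictly increasing finite words, including the empty one. Since $\Phi(n)\geq n$, every initial segment of a sequence in $\Sigma_\Phi$ belongs to $W$.

\begin{lem}\label{product}
If $s>1/d$ then $\sum_{w\in W}\lambda_w^s<\infty$.
\end{lem}

\begin{proof}
An increasing word is the same thing as a finite subset of $\N$. So the sum equals $\prod_{i}(1+\lambda_i^s)$, which is finite because $\sum_i\lambda_i^s<\infty$ by (\ref{three}).
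\end{proof}

\begin{lem}\label{ends}
Of the level $n$ cylinders that meet an interval $U$, all but at most two are contained in $U$.
\end{lem}

\begin{proof}
By (\ref{two}) and the injectivity of the maps, distinct words of length $n$ give cylinders with disjoint interiors. If three of these cylinders meet $U$, then the middle one lies in $U$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{packing}}\label{s3}

\subsection*{Proof of Theorem \ref{main}}

Let $s>1/d$. For each $n$, the cylinders $I_w$ with $w\in W$ of length $n$ cover $X_\Phi$. By Lemma \ref{product}, the sum of $|I_w|^s$ over this cover tends to $0$ as $n\to\infty$. Hence $\dimh X_\Phi\leq s$.

Now let $0<s<1/d$ and fix an integer $q\geq2\beta$. By (\ref{three}) we have $i\xi_i^s\to\infty$, so there is $N\in\N$ such that $\xi_i^s\geq2q/i$ for all $i>N$. For $n\geq0$ put
\[
N_n=Nq^n,\qquad D_n=\{N_n+1,\ldots,2N_n\},\qquad p_n=\frac1{N_0N_1\cdots N_n}.
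\]
The choice of $N$ gives
\begin{equation}\label{shift}
\xi_i^s\geq\frac{2q}{2N_n}=\frac1{N_{n-1}}\qquad(i\in D_n,\ n\geq1).
\end{equation}
Choose digits $a_1,a_2,\ldots$ independently, with $a_n$ uniform on $D_n$, and let $\mu$ be the distribution of the point $\Pi(\underline a)$. This point always lies in $X_\Phi$, because
\[
a_{n+1}>qN_n\geq\beta a_n\geq\Phi(a_n).
\]
Each word $w\in D_1\times\cdots\times D_n$ has probability $Np_n$, and by \eqref{shift} it satisfies $|I_w|^s\geq p_{n-1}$.

We claim that every non-empty open interval $U$ satisfies
\[
\mu(U)\leq2N|U|^s.
\]
Let $n\geq0$ be least with $p_n\leq|U|^s$. If $n=0$, the right-hand side exceeds $1$. Otherwise $|U|^s<p_{n-1}$, so $U$ contains none of the cylinders $I_w$ with $w\in D_1\times\cdots\times D_n$. By Lemma \ref{ends} it meets at most two of them. Thus $\Pi(\underline a)\in U$ leaves at most two possibilities for $(a_1,\ldots,a_n)$, and $\mu(U)\leq2Np_n\leq2N|U|^s$.

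Consequently, any countable cover of $X_\Phi$ by open intervals $U_j$ satisfies
\[
1\leq\sum_j\mu(U_j)\leq2N\sum_j|U_j|^s.
\]
Hence $\dimh X_\Phi\geq s$. Letting $s\to1/d$ in both bounds proves the theorem. \qed

\subsection*{Proof of Theorem \ref{packing}}

Let $M(E,r)$ be the least number of closed intervals of length $r$ needed to cover $E$, and let $P=\{f_i(0):i\in\N\}$. We first show that
\begin{equation}\label{points}
\dimb Q\geq s_0\geq1/d\quad\text{whenever $Q=\{x_i:i>k\}$ with $x_i\in I_i$.}
\end{equation}
By (\ref{three}) and Lemma \ref{ends}, an interval of length $r=\frac12C_1n^{-d-\varepsilon}$ meets at most two of $I_1,\ldots,I_n$. So $M(Q,r)\geq(n-k)/2$, which gives $\dimb Q\geq1/d$. The case $Q=P$ gives $s_0\geq1/d$. Next take $s>\dimb Q$, so that $s>1/d$. At most $r^{-s}\sum_i\lambda_i^s$ indices $i$ have $\lambda_i>r$, and all other $i>k$ have $|f_i(0)-x_i|\leq r$. Therefore, as $r\to0$,
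\[
M(P,3r)\leq M(Q,r)+k+r^{-s}\sum_i\lambda_i^s=O(r^{-s}).
\]
So $s_0\leq s$, and \eqref{points} follows.

For the lower bound, recall that $\dimp E$ is the infimum of $\sup_j\dimb F_j$ over countable covers of $E$ by compact sets $F_j$ \cite[Chapter 3]{Fal}. Take such a cover of $X_\Phi$. The set $\Sigma_\Phi$ is non-empty and closed in $\N^\N$, so Baire's theorem applies to it. It gives an index $j$ and an initial segment $w=(w_1,\ldots,w_n)$, $n\geq1$, of a sequence in $\Sigma_\Phi$, such that $\Pi(\underline a)\in F_j$ for every $\underline a\in\Sigma_\Phi$ beginning with $w$. Any $i>\Phi(w_n)$ can occur as the next digit, so $F_j\supset f_w(Q)$ for some $Q$ as in \eqref{points}. Since $f_w$ is bi-Lipschitz, $\dimb F_j\geq s_0$. Hence $\dimp X_\Phi\geq s_0$.

For the upper bound, let $s>s_0$ and choose $C$ with $M(P,r)\leq Cr^{-s}$ for $0<r\leq1$. Fix $0<r<1$. Given $\underline a\in\Sigma_\Phi$, let $n\geq0$ be least with $\lambda_{a_1}\cdots\lambda_{a_{n+1}}\leq r$; it exists by Lemma \ref{product}. Then $w=(a_1,\ldots,a_n)\in W$ has $\lambda_w>r$, and $\Pi(\underline a)$ is within $r$ of the point $f_w(f_{a_{n+1}}(0))\in f_w(P)$. It follows that
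\[
M(X_\Phi,3r)\leq\sum_{w\in W,\ \lambda_w>r}M(P,r/\lambda_w)\leq Cr^{-s}\sum_{w\in W}\lambda_w^s.
\]
As $s>1/d$, Lemma \ref{product} gives $\dimp X_\Phi\leq\dimb X_\Phi\leq s$. \qed

\section{Proof of Theorem \ref{Gauss}}\label{s4}

We start with the lower bound. Fix $0<s<1/(1+\alpha(d-1))$, and choose $t>d$ with $s(1+\alpha(t-1))<1$. Take a large integer $N_1$ and put
\[
N_{n+1}=\lceil\beta(2N_n)^\alpha\rceil,\qquad D_n=\{N_n+1,\ldots,2N_n\},\qquad\delta_n=\min_{i\in D_n}\xi_i.
\]
As before, let $\mu$ be the distribution of $\Pi(\underline a)$ for independent digits $a_n$ uniform on $D_n$. This point lies in $X_\Phi$, since $a_{n+1}>N_{n+1}\geq\Phi(a_n)$. By (\ref{three}),
\[
N_{n+1}\delta_{n+1}\geq C_12^{-t}N_{n+1}^{1-t}\geq cN_n^{-\alpha(t-1)},
\]
where $c>0$ depends on neither $n$ nor $N_1$. So if $N_1$ is large enough,
\begin{equation}\label{shift2}
N_n^{1-s}(N_{n+1}\delta_{n+1})^s\geq1\qquad(n\geq1).
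\end{equation}
Write $m_n=N_1\cdots N_n$ and $r_n=\delta_1\cdots\delta_n$, and note that $r_n\to0$. Multiplying the first $n$ inequalities \eqref{shift2} gives
\[
m_n^{1-s}(m_{n+1}r_{n+1})^s\geq(N_1\delta_1)^s\geq r_1^s.
\]
If $U$ is an open interval with $0<|U|<r_1$, choose $n\geq1$ with $r_{n+1}\leq|U|<r_n$. Lemma \ref{ends}, applied at levels $n$ and $n+1$, shows that
\[
\mu(U)\leq\frac2{m_n}\qquad\text{and}\qquad\mu(U)\leq\frac{2+|U|/r_{n+1}}{m_{n+1}}\leq\frac{3|U|}{m_{n+1}r_{n+1}}.
\]
Raising these to the powers $1-s$ and $s$ and multiplying, we get $\mu(U)\leq3r_1^{-s}|U|^s$. This is trivially true for $|U|\geq r_1$ as well. Summing over a cover gives $\dimh X_\Phi\geq s$.

Now suppose that the system is Gauss like and $\Phi(n)=n^\alpha$. Fix $s>1/(1+\alpha(d-1))$, and choose $1<t<d$ with
\[
\eta:=s(1+\alpha(t-1))-1>0.
\]
Put $\tau_k=k^{-\alpha(t-1)}$. By (\ref{three}) we have $\lambda_j\leq C_2j^{-t}$, and hence $(\lambda_j\tau_j)^s\leq C_2^sj^{-1-s(t-1)-\eta}$. Comparison with integrals gives a constant $C$ such that, for all $k\in\N$,
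\begin{equation}\label{tails}
\sum_{j>k^\alpha}\lambda_j\leq C\tau_k,\qquad\sum_{j>k^\alpha}(\lambda_j\tau_j)^s\leq Ck^{-\alpha\eta}\tau_k^s.
\end{equation}
Since the system is Gauss like, $J_k=\bigcup_{j>k^\alpha}I_j$ is an interval, and $|J_k|\leq C\tau_k$ by \eqref{tails}. Let $w$ run over the initial segments of length $n$ of sequences in $\Sigma_\Phi$. The intervals $f_w(J_{w_n})$ cover $X_\Phi$, and
\[
\sum_w|f_w(J_{w_n})|^s\leq C^sS_n,\qquad\text{where }S_n=\sum_w(\lambda_w\tau_{w_n})^s.
\]
We have $S_1<\infty$. Since $w_n\geq n$, the second inequality in \eqref{tails} gives $S_{n+1}\leq Cn^{-\alpha\eta}S_n$. Thus $S_n\to0$, and $\dimh X_\Phi\leq s$. \qed

\end{document}
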